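# Fake factors: identification and optimal rank tests for stochastic covariance matrices observed under noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous martingale with stochastic volatility is observed under microstructure noise, and one asks whether more than $r$ Brownian motions drive it. We show that this number is not identified once volatility may react to past observations: factors can be removed without changing the law of the data. For adapted $\beta$-Hölder volatility, $\beta\le1/2$, the minimax detection rate for the integrated $(r+1)$st eigenvalue is $n^{-\beta/(\beta+1)}$. Below this order, null hypothesis and alternative contain identical observation laws. For semimartingale volatility and regular alternatives we find the exact boundary $\int_0^1\sum_{j>r}\lambda_j(\Sigma_t)^{3/2}dt=\ell^2\eta n^{-1/2}$, where $\eta$ is the noise level and $\ell$ measures the leverage of the factor space. If the noise is independent of prices and volatility, the minimax rate for $\beta=1/2$ under arbitrary leverage is $n^{-5/12}$ instead of $n^{-1/3}$. It is attained by a statistic built from products of random matrices.

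## 1 Introduction

The number of Brownian motions behind a vector of asset prices is a basic quantity in financial econometrics. For a $d$-dimensional continuous martingale
$$X_t=X_0+\int_0^t\sigma_s\,dB_s,\qquad \Sigma_t=\sigma_t\sigma_t^\top,\tag{1.1}$$
it is the maximal rank of $\Sigma_t$ (Jacod, Lejay and Talay, 2008). At high frequency, prices are recorded with errors. We work with the white noise form of $n$ observations with errors of size $\eta$,
$$dY_t=X_t\,dt+\varepsilon\,dW_t,\qquad \varepsilon=\eta n^{-1/2},\qquad t\in[0,1].\tag{1.2}$$

Earlier work follows two lines. Jacod and Podolskij (2013) and, under noise, Fissler and Podolskij (2017) allow stochastic volatility and prove consistency against fixed alternatives. Reiß and Winkelmann (2023) and Steck (2026) derive detection rates for a small eigenvalue $\lambda_{r+1}(\Sigma_t)$ when there is no noise.

The closest work is Reiß and Winkelmann (2026). They treat (1.2) with deterministic $\beta$-Hölder $\Sigma$ and use $\beta=1/2$ as a proxy for stochastic volatility. Under a spectral gap they obtain the rate $n^{-\beta/(\beta+1)}$ and prove that it is optimal for alternatives living on a short block. They leave open what can be gained when the additional eigenvalue is spread over a longer period.

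We determine how weak a detectable factor can be when $\sigma$ is a stochastic process with arbitrary leverage. The answer depends on whether volatility may react to past noise. Such *feedback* is present whenever volatility responds to recorded prices, as in ARCH-type and path-dependent models (Engle, 1982; Guyon and Lekeufack, 2023). The noise is then still white and independent of the past. The usual assumption of *exogenous* noise excludes feedback.

1. **The rank is not identified.** Factors which do not drive the volatility can be removed exactly. There is a model with fewer Brownian motions and the same law of $Y$, even on an infinite time horizon (Theorem 2.3).

2. **With feedback the rate is $n^{-\beta/(\beta+1)}$ for $\beta\le1/2$.** Below it, the power of any test at some alternative equals its rejection probability at some null model (Theorems 4.1 and 5.1). Averaging over time gains nothing.

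3. **The transition has an exact constant.** For semimartingale volatility, the factors beyond the $r$th in a regular alternative are detectable if
$$\int_0^1\sum_{j>r}\lambda_j(\Sigma_t)^{3/2}\,dt>\ell^2\varepsilon,$$
where $\ell$ bounds the leverage of the factor space under the null hypothesis. Under the reverse inequality they can be replicated exactly (Corollary 5.3).

4. **With exogenous noise the rate is $n^{-5/12}$ for $\beta=1/2$** (Theorems 4.1 and 5.1). In the standard noise model, averaging over time therefore improves polynomially on $n^{-1/3}$, even under arbitrary leverage.

Several ideas are borrowed. The replication rotates a hidden Gaussian vector by a Brownian angle, as in the fake Brownian motion of Oleszkiewicz (2008). That construction, like the mimicking theorems of Gyöngy (1986) and Brunick and Shreve (2013), matches laws at fixed times. We couple the rotation to a conditionally Gaussian Kalman–Bucy filter (Liptser and Shiryaev, 2001) and thereby match the law of the whole observed path. Our tests use pre-averaging (Jacod et al., 2009), lagged products as in realised kernels (Barndorff-Nielsen et al., 2008) and a variant of the iteration of Oja (1982). Imitating a variance by a rough random nuisance is familiar from regression (Wang et al., 2008).

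Section 2 contains the replication results. Section 3 constructs the tests, Section 4 studies their power and Section 5 proves optimality. Section 6 discusses the scope. The longer proofs are in the Appendix.

## 2 Basic results

Fix $1\le r<d$. Eigenvalues $\lambda_j$ and singular values $\mathrm{sv}_j$ are in decreasing order. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, $\|U\|_p=\mathbb E[\|U\|^p]^{1/p}$ and $\mathbb E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$. The statement $U=\mathcal O(a)$ means $\|U\|_p\le C_pa$ for every $p$. Constants $c,C$, the symbols $O_P,o_P$ and "with high probability" (w.h.p.) are uniform over the class of models considered.

**2.1 Definition.** A *model* is given by (1.1) and (1.2), where $(B,W)$ is a standard Brownian motion for a filtration $(\mathcal F_t)$, $X_0$ is $\mathcal F_0$-measurable and $\sigma$ is continuous and adapted. The noise is *exogenous* if $\mathcal F_t=\mathcal G_t\vee\sigma(W_s,s\le t)$, where $X,B,\sigma$ are $(\mathcal G_t)$-adapted and $\mathcal G_1$ is independent of $W$.

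**2.2 Lemma.** *Let $b$ be a scalar Brownian motion for a filtration $(\mathcal B_t)$, and let $F,N,\Gamma$ be $(\mathcal B_t)$-progressive matrix processes with locally bounded paths. Let $V_0\sim N(0,\mathcal C_0)$ and a Brownian motion $W'$ be independent of each other and of $\mathcal B_\infty$. Given $\mathcal B_\infty$, the solution of*
$$dV=FV\,dt+NV\,db+\Gamma\,dW'$$
*is a centred Gaussian process. Its conditional covariance $\mathcal C_t$ is the unique solution of*
$$d\mathcal C=(F\mathcal C+\mathcal CF^\top+N\mathcal CN^\top+\Gamma\Gamma^\top)\,dt+(N\mathcal C+\mathcal CN^\top)\,db.\tag{2.1}$$

*Proof.* Let $\Phi$ be the fundamental solution, which is $(\mathcal B_t)$-adapted. Then $V=\Phi(V_0+\int\Phi^{-1}\Gamma\,dW')$ and $\mathcal C=\Phi(\mathcal C_0+\int\Phi^{-1}\Gamma\Gamma^\top\Phi^{-\top}ds)\Phi^\top$. Itô's formula gives the linear equation (2.1). ∎

Now let $B$ be an $r$-dimensional $(\mathcal B_t)$-Brownian motion. Let $\sigma'$ and $\tau$ be continuous $(\mathcal B_t)$-adapted processes in $\mathbb R^{d\times r}$ and $\mathbb R^{d\times q}$. Let the Brownian motions $B',W$ and the vectors $X_0\sim N(0,P_0)$, $P_0>0$, and $y_0\sim N(0,I_q)$ be independent of each other and of $\mathcal B_\infty$. Consider the model with $r+q$ factors
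$$dX=\sigma'\,dB+\tau\,dB'.$$
The Riccati equation $\dot P=\tau\tau^\top-\varepsilon^{-2}P^2$ has a global positive definite solution. Starting from $Z_0=X_0$ and $y_0$, solve
$$\begin{aligned}dZ&=\tau y\,dB^1-\varepsilon^{-2}PZ\,dt-\varepsilon^{-1}P\,dW,\\ dy&=-\tau^\top P^{-1}Z\,dB^1-\tfrac12\tau^\top P^{-1}\tau y\,dt.\end{aligned}\tag{2.2}$$

**2.3 Theorem.** *The $r$-factor model*
$$d\tilde X=(\sigma'+\tau y\,e_1^\top)\,dB,\qquad \tilde X_0=X_0,\qquad d\tilde Y=\tilde X\,dt+\varepsilon\,dW$$
*satisfies $(B,\tilde Y)\overset d=(B,Y)$ on $[0,\infty)$. Given $\mathcal B_\infty$, the process $\bar W=W+\varepsilon^{-1}\int Z\,ds$ is a Brownian motion, and $(Z_t,y_t)\sim N(0,\operatorname{diag}(P_t,I_q))$ is independent of $(\bar W_s)_{s\le t}$.*

*Proof.* For a bounded deterministic $u$ apply Lemma 2.2 to $V=(Z,y,\int u^\top d\bar W)$. We claim that $\mathcal C_t=\operatorname{diag}(P_t,I_q,\int_0^t|u|^2)$ solves (2.1). The last row and column of $N$ vanish, and on the first two components
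$$N=\begin{pmatrix}0&\tau\\-\tau^\top P^{-1}&0\end{pmatrix},\quad N\mathcal C=\begin{pmatrix}0&\tau\\-\tau^\top&0\end{pmatrix},\quad N\mathcal CN^\top=\begin{pmatrix}\tau\tau^\top&0\\0&\tau^\top P^{-1}\tau\end{pmatrix}.$$
Since $N\mathcal C$ is antisymmetric, the $db$-term vanishes. The diagonal blocks of the drift are $\tau\tau^\top-\varepsilon^{-2}P^2$, $0$ and $|u|^2$. The block linking the third component to $Z$ is $\varepsilon^{-1}u^\top P-\varepsilon^{-1}u^\top P=0$, and all other blocks are zero. As $u$ is arbitrary, the second assertion follows.

By (2.2), $\tilde X-Z=\int\sigma'dB+\varepsilon^{-1}\int P\,d\bar W$. Hence
$$d\tilde Y_t=\Big(\int_0^t\sigma'dB+\varepsilon^{-1}\int_0^tP\,d\bar W\Big)dt+\varepsilon\,d\bar W_t.$$
Replace $\tau y\,dB^1$ by $\tau\,dB'$ in the equation for $Z$ and omit $y$. The same calculation gives the same representation for $Y$, again with a Brownian motion independent of $\mathcal B_\infty$. ∎

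Taking $r=1$ and $\sigma'=0$ shows that *one* Brownian motion can replicate any covariance process that is deterministic or independent of the price shocks. The cost is a faster variation of the volatility.

**2.4 Example.** Let $\Sigma=\operatorname{diag}(\lambda,v)$. Apply the theorem to the second coordinate with $P\equiv\varepsilon\sqrt v$. For $\omega^2=\sqrt v/\varepsilon$ and $z=Z/\sqrt P$, system (2.2) reads
$$dz=\omega y\,dB-\omega^2z\,dt-\omega\,dW,\qquad dy=-\omega z\,dB-\tfrac12\omega^2y\,dt.\tag{2.3}$$
Under noise, $d\tilde X=(\sqrt\lambda,\sqrt v\,y)^\top dB$ is indistinguishable from a planar Brownian motion with covariance $\Sigma$. Since $z_t$ and $y_t$ are standard normal, the Burkholder–Davis–Gundy (BDG) inequality gives, for $\beta\le1/2$,
$$\|y_t-y_s\|_p\le Cp\min(1,\omega|t-s|^{1/2})\le Cp\,\omega^{2\beta}|t-s|^\beta.\tag{2.4}$$

**2.5 Remark.** Theorem 2.3 also holds for discrete data $X_{i/n}+\epsilon_i$ with i.i.d. $\epsilon_i\sim N(0,\eta^2I_d)$. Between sampling times, drop the terms containing $\varepsilon$ from the equations for $P$ and $Z$. At time $i/n$, replace $Z$ by $Z-K(Z+\epsilon_i)$ and $P$ by $P-KP$, where $K=P(P+\eta^2I_d)^{-1}$. The updated $Z$ is conditionally uncorrelated with the innovation $Z+\epsilon_i$. Thus in both models the innovations are conditionally independent with laws $N(0,P_{i/n-}+\eta^2I_d)$, and they determine the data in the same way.

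The volatility in (2.3) reverts quickly to its mean. This is not the source of the phenomenon, which also occurs for driftless volatility.

**2.6 Proposition.** *Let $X^1=\sqrt\lambda B$, $dX^2=\vartheta\,dB+\sqrt v\,dB'$ and $d\vartheta=\chi\,dB''$, with independent Brownian motions and $(X_0^2,\vartheta_0)\sim N(0,I_2)$. Suppose that $v\le(\chi^2\varepsilon)^{2/3}$ and $\varepsilon\sqrt v\le1$. Then a one-factor model $d\tilde X=(\sqrt\lambda,\tilde\vartheta)^\top dB$ has the same observation law. Here $\tilde\vartheta$ is a martingale with $d\langle\tilde\vartheta\rangle=g^2dt$, $\mathbb E[g_t^2]=\chi^2$ and $\|g_t\|_p\le C\chi\sqrt p$.*

*Proof.* See Appendix A.1. ∎

## 3 Tests under the null hypothesis

From now on $\sigma$ has $d$ columns, some of which may vanish. Put
$$\mu_t=\lambda_{r+1}(\Sigma_t),\qquad \Lambda=\int_0^1\mu_t\,dt.$$

**3.1 Definition.** Fix $\beta\in(0,1/2]$, $L>0$ and $0<\underline\lambda\le L^2$. The class $\mathcal M_\beta(L)$ contains all models with
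$$\|\sigma_0\|_p\le Lp,\qquad\|\sigma_t-\sigma_s\|_p\le Lp|t-s|^\beta\qquad(p\ge2).$$
Let $\Omega_{\underline\lambda}=\{\inf_t\lambda_r(\Sigma_t)\ge\underline\lambda\}$. Among the models in $\mathcal M_\beta(L)$ with $\mathbb P(\Omega_{\underline\lambda})=1$ we test
$$\mathcal H_0:\ \Lambda=0\text{ a.s.}\qquad\text{against}\qquad\mathcal H_1(v):\ \Lambda\ge v\text{ a.s.}$$
The subclasses with exogenous noise are $\mathcal H_0^{ex}$ and $\mathcal H_1^{ex}(v)$.

For suitable $L$, the class $\mathcal M_{1/2}(L)$ contains every continuous Itô semimartingale volatility with bounded coefficients and initial value. Smaller values of $\beta$ cover rough volatility.

Let $\psi_{s,\Delta}$ be the hat function of height one on $[s,s+2\Delta]$, and set
$$D_{s,\Delta}=-\int\psi_{s,\Delta}'\,dY=\int\psi_{s,\Delta}\,dX-\varepsilon\int\psi_{s,\Delta}'\,dW,\qquad S_{s,\Delta}=\sqrt{\tfrac3{2\Delta}}\,D_{s,\Delta}.$$
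The noise in $S_{s,\Delta}$ has covariance $3\varepsilon^2\Delta^{-2}I_d$. By the BDG inequality, for $u\le s$,
$$S_{s,\Delta}=\sigma_u\zeta_{s,\Delta}+\mathcal O\big((s+2\Delta-u)^\beta+\varepsilon/\Delta\big),\tag{3.1}$$
where $\zeta_{s,\Delta}\sim N(0,I_d)$ is independent of $\mathcal F_s$. The two errors balance at the block length
$$h=\varepsilon^{1/(\beta+1)}.$$
For $m\ge d$, let $\mathbf S_t\in\mathbb R^{d\times m}$ have the columns $S_{t-2ih,h}$, $i=1,\dots,m$. Let $\hat\Pi_t$ project onto the span of its last $d-r$ left singular vectors.

**3.2 Lemma.** *With $t'=t-2mh$ we have $\mathbf S_t=\sigma_{t'}\boldsymbol\zeta_t+\mathbf E_t$, where $\boldsymbol\zeta_t$ is a standard Gaussian matrix independent of $\mathcal F_{t'}$ and $\mathbf E_t=\mathcal O(m^2h^\beta)$. Moreover,*
$$\mathrm{sv}_d(\boldsymbol\zeta_t)\mu_{t'}^{1/2}-\|\mathbf E_t\|\le\mathrm{sv}_{r+1}(\mathbf S_t)\le\|\boldsymbol\zeta_t\|\mu_{t'}^{1/2}+\|\mathbf E_t\|,\tag{3.2}$$
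$$\|\hat\Pi_t\sigma_{t'}\|\le\big(\|\boldsymbol\zeta_t\|\mu_{t'}^{1/2}+2\|\mathbf E_t\|\big)/\mathrm{sv}_d(\boldsymbol\zeta_t),\tag{3.3}$$
*and $\|\mathrm{sv}_d(\boldsymbol\zeta_t)^{-1}\|_p\le C_p$ whenever $m\ge d+p$.*

*Proof.* The decomposition is (3.1). Weyl's inequality gives (3.2), and (3.3) follows from $\|\hat\Pi_t\mathbf S_t\|=\mathrm{sv}_{r+1}(\mathbf S_t)$. Finally, $\mathrm{sv}_d(\boldsymbol\zeta)^{-2}\le\operatorname{tr}(\boldsymbol\zeta\boldsymbol\zeta^\top)^{-1}$, and each diagonal entry of this inverse is the reciprocal of a chi-square variable with $m-d+1$ degrees of freedom. ∎

Weyl's inequality also yields
$$\mu_t\le2\mu_s+2\|\sigma_t-\sigma_s\|^2.\tag{3.4}$$

**A test allowing for feedback.** Take $m=d$ and $t_k=2dhk\le1$, $k\ge1$. Set
$$T^{fb}=h\sum_k\mathrm{sv}_{r+1}(\mathbf S_{t_k})^2,\qquad\phi^{fb}=\mathbf 1(T^{fb}>\kappa h^{2\beta}).$$
This is a mean test of the type proposed by Reiß and Winkelmann (2023, 2026).

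**A test for exogenous noise.** Let $\beta=1/2$, so that $h=\varepsilon^{2/3}\sim n^{-1/3}$. Introduce the finer scale
$$J=\lceil h^{-1/4}\rceil,\qquad\delta=h/(2J)\sim n^{-5/12}.$$
Take $m=d+65$ and $t_k=kh$ for $2m\le k\le h^{-1}-2$. On block $k$ write $s_j=t_k+2j\delta$, $\psi_j=\psi_{s_j,\delta}$ and $S_j=S_{s_j,\delta}$. For a step size $\gamma>0$ define
$$O_0=\hat\Pi_{t_k},\qquad O_{j+1}=O_j\big(I_d-\gamma(S_jS_j^\top-3\varepsilon^2\delta^{-2}I_d)\big).$$
Up to noise, the rows of $O_j$ track the kernel of $\Sigma$ at resolution $\delta$. We correlate the resulting residuals with one increment over a much longer window:
$$T_k=R_k^\top\sum_{j=0}^{J-1}O_j\tilde D_j,\qquad\tilde D_j=-\int(\psi_j^2)'\,dY,$$
$$R_k=h^{-1}\hat\Pi_{t_k}\big(Y_{t_{k+2}}-Y_{t_{k+1}}-Y_{t_k}+Y_{t_{k-1}}\big).$$
The test is
$$\phi^{ex}=\mathbf 1\Big(\sum_kT_k>\kappa\delta\ \text{ or }\ \max_k\mathrm{sv}_{r+1}(\mathbf S_{t_k})>h^{3/8}\Big).$$

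**3.3 Theorem.** *Let $\alpha\in(0,1)$. There are $\kappa$ and $\gamma$, depending only on $\alpha,\beta,L,\underline\lambda,d$, such that for large $n$ the test $\phi^{fb}$ has level $\alpha$ on $\mathcal H_0$ and, for $\beta=1/2$, the test $\phi^{ex}$ has level $\alpha$ on $\mathcal H_0^{ex}$.*

*Proof.* Under $\mathcal H_0$, (3.2) gives $\mathbb E[T^{fb}]\le Ch^{2\beta}$, and Markov's inequality applies. For $\phi^{ex}$ see Appendix A.2. ∎

**A lower confidence bound for the leverage.** Let $\mathcal S_n(L)$ contain the models in $\mathcal M_{1/2}(L)$ with $d\sigma=a\,dt+d\mathsf M$. Here $\mathsf M$ is a continuous martingale whose entries satisfy $d\langle\mathsf M_{ij}\rangle\le g^2dt$, and
$$\|g_t\|_p+h^{1/2}\|a_t\|_p\le Lp\qquad(p\ge2).$$
For a matrix $G$, let $\mathcal L_t[G]\in\mathbb R^d$ be the density of $\sum_{j,k}G_{jk}\langle\Sigma_{\cdot j},X^k\rangle_t$.

**3.4 Definition.** Let $\Pi_t$ project onto the kernel of $\Sigma_t$, and let $\Sigma_t^+$ be the pseudo-inverse. The *leverage of the factor space* is
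$$\ell(X)=\Big(\int_0^1|H_t|^2dt\Big)^{1/2},\qquad H_t=\Pi_t\mathcal L_t[\Sigma_t^+].$$

If $\sigma$ has $r$ nonzero columns and rank $r$, then $H\,dt=\Pi\sum_ld\langle\sigma_{\cdot l},B^l\rangle$. Thus $H$ records how price shocks rotate the factor space.

Let $M=\lceil\log n\rceil$ and $w=Mh$. For $t\in[3w,1-6\delta]$, let $\hat u_j$ be the left singular vectors of $\mathbf S_{t-w}$, formed with $m=M$. Put
$$\hat\rho_j^2=\Big(\frac{\mathrm{sv}_j(\mathbf S_{t-w})^2}{Mh}-3\Big)\vee\frac1M,\qquad A=\sum_{j>r}\hat\rho_j\hat u_j\hat u_j^\top,$$
$$\hat X_t=\sum_{j>r}\hat u_j\hat u_j^\top\int_{t-w}^tk_j(t-s)\,dY_s,$$
where $k_j$ is the probability density on $[0,w]$ proportional to $e^{-\hat\rho_jx/h}$. With $f(x)=\min(x/\underline\lambda^2,1/x)$, let
$$G=f\Big(J^{-1}\sum_{j=1}^JS_{t-2j\delta,\delta}S_{t-2j\delta,\delta}^\top\Big).$$
For $i=0,\dots,5$ write $\bar Y_i=\delta^{-1}(Y_{t+(i+1)\delta}-Y_{t+i\delta})-\hat X_t$, and let $D_i=D_{t+i\delta,\delta}$. Define
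$$T_t=\frac{D_0^\top A\bar Y_2}{\delta}-\frac{(D_0^\top GD_2)\,\bar Y_4^\top A\bar Y_5}{2\delta^2},\qquad Q_t=\bar Y_0^\top A^2\bar Y_1,$$
$$\hat\ell_n=\frac{\int T_t\,dt}{\big((\int Q_t\,dt)_++h^2/M\big)^{1/2}}.$$
This statistic does not depend on $L$.

**3.5 Theorem.** *Uniformly over all models in $\mathcal S_n(L)$ with $\Lambda=0$ a.s.,*
$$\mathbb P\big(\Omega_{\underline\lambda}\cap\{\hat\ell_n>\ell(X)+1/M\}\big)\to0.$$

*Proof.* See Appendix A.3. ∎

## 4 Power against local alternatives and detection rates

**4.1 Theorem.** *Choose the tests as in Theorem 3.3. There is $R<\infty$ such that for large $n$:*

*(a) $\phi^{fb}$ has power at least $1-\alpha$ on $\mathcal H_1(Rn^{-\beta/(\beta+1)})$;*

*(b) for $\beta=1/2$, $\phi^{ex}$ has power at least $1-\alpha$ on $\mathcal H_1^{ex}(Rn^{-5/12})$.*

*Proof.* By (3.4) and (3.2),
$$\Lambda\le Ch\sum_k\mu_{t_{k-1}}+\mathcal O(h^{2\beta}),\qquad T^{fb}\ge\frac h2\sum_k\mu_{t_{k-1}}\mathrm{sv}_d(\boldsymbol\zeta_{t_k})^2-\mathcal O(h^{2\beta}).$$
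Choose $x>0$ with $\mathbb P(\mathrm{sv}_d(\boldsymbol\zeta)<x)\le\alpha/4$. For $a>0$ define the predictable weights $\pi_k=h\mu_{t_{k-1}}\wedge(a-\sum_{i<k}\pi_i)$. The sum $\sum_k\pi_k\mathbf 1(\mathrm{sv}_d(\boldsymbol\zeta_{t_k})<x)$ has mean at most $a\alpha/4$. It is therefore at most $a/2$ with probability at least $1-\alpha/2$.

If in addition $h\sum_k\mu_{t_{k-1}}\ge a$, then $\sum_k\pi_k=a$ and $T^{fb}\ge x^2a/4-\mathcal O(h^{2\beta})$. Taking for $a$ a large multiple of $h^{2\beta}\sim n^{-\beta/(\beta+1)}$, and then $R$ large, proves (a). Part (b) is proved in Appendix A.2. ∎

**4.2 Definition.** A *regular alternative* has deterministic volatility $\sigma_t=\sigma^0(t)+h^{1/2}\rho(t)$, where $h=\varepsilon^{2/3}$. The fixed $C^1$-functions $\sigma^0$ and $\rho\not\equiv0$ take positive semi-definite values and satisfy $\sigma^0\rho=0$, $\operatorname{rank}\sigma^0=r$ and $\lambda_r(\sigma^0)^2>\underline\lambda$. For large $n$, its strength is
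$$\ell_*^2:=\int_0^1\operatorname{tr}\rho(t)^3\,dt=\varepsilon^{-1}\int_0^1\sum_{j>r}\lambda_j(\Sigma_t)^{3/2}\,dt.$$

**4.3 Theorem.** *Under a regular alternative, $\hat\ell_n\ge\ell_*-o_P(1)$.*

*Proof.* See Appendix A.3. ∎

## 5 Optimality of the detection rates

**5.1 Theorem.** *(a) There is $c>0$ such that, for all large $n$, a model in $\mathcal H_0$ and a model in $\mathcal H_1(cn^{-\beta/(\beta+1)})$ generate the same law of $Y$. The latter model has constant covariance and exogenous noise.*

*(b) Let $\beta=1/2$. For every $\alpha\in(0,1)$ there is $c>0$ such that*
$$\liminf_{n\to\infty}\inf_\phi\Big(\sup_{\mathcal H_0^{ex}}\mathbb E[\phi]+\sup_{\mathcal H_1^{ex}(cn^{-5/12})}\mathbb E[1-\phi]\Big)\ge1-\alpha.$$

*Proof.* It suffices to treat $d=2$, $r=1$. In general, append $r-1$ independent Brownian coordinates of variance $\underline\lambda$ and $d-r-1$ zero coordinates.

For (a) use Example 2.4 with $\lambda=\underline\lambda$. By (2.4), the one-factor model belongs to $\mathcal H_0$ for large $n$ as soon as $\sqrt v\,\omega^{2\beta}=v^{(1+\beta)/2}\varepsilon^{-\beta}\le L/C$. This permits $v=cn^{-\beta/(\beta+1)}$. Part (b) is proved in Appendix A.4. ∎

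**5.2 Theorem.** *Consider a regular alternative with $\sigma^0+\rho$ invertible and $X_0\sim N(0,I_d)$, and let $\ell_0>\ell_*$. For some $L$ and all large $n$, there is an $r$-factor model $\tilde X$ in $\mathcal S_n(L)$ with the same observation law, and*
$$\mathbb P\big(\Omega_{\underline\lambda}\cap\{\ell(\tilde X)\le\ell_0\}\big)\to1.$$

*Proof.* See Appendix A.5. ∎

Let $\mathcal N(\ell_0)$ be the set of sequences of models which lie in $\mathcal S_n(L)$ for some $L$, have $\Lambda=0$ a.s., and satisfy $\mathbb P(\Omega_{\underline\lambda}\cap\{\ell(X)\le\ell_0\})\to1$. Theorems 3.5, 4.3 and 5.2 give the following dichotomy.

**5.3 Corollary.** *The rejection probability of $\mathbf 1(\hat\ell_n>\ell_0+1/M)$ tends to zero along every sequence in $\mathcal N(\ell_0)$. For an alternative as in Theorem 5.2:*

- *if $\ell_*>\ell_0$, the power of this test tends to one;*
- *if $\ell_*<\ell_0$, some sequence in $\mathcal N(\ell_0)$ has the same observation law for all large $n$.*

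*Moreover, $\hat\ell_n\to\ell_*$ in probability.*

Thus $\hat\ell_n$ estimates the least leverage with which an $r$-factor model can explain such data.

## 6 Example and discussion

Take $n=32{,}400$ and $\eta=0.001$, as in the simulations of Reiß and Winkelmann (2026). For a single additional factor of constant variance, the boundary is $(\ell_0^2\varepsilon)^{2/3}\approx3.1\cdot10^{-4}\,\ell_0^{4/3}$. Since the replication in Example 2.4 is stationary, observing for longer does not lower it.

Feedback is necessary for exact replication, because under exogenous noise the law of $Y$ determines that of $X$ by deconvolution. However, the replicating model has the same observation law as a model with exogenous noise. The gain from $n^{-1/3}$ to $n^{-5/12}$ therefore rests on an assumption which the data cannot confirm.

The results have the following limits.

- The tests are analysed in the white noise model, without drift or jumps.
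- Unlike Reiß and Winkelmann (2026), we impose regularity and a spectral gap also under the alternative.
- The rate $n^{-5/12}$ is optimal over $\mathcal M_{1/2}(L)$. We do not claim optimality over smaller classes, such as deterministic volatility.
- The exact constant concerns regular alternatives. The replicating models have a random initial value, and their coefficients are bounded in every $L^p$ rather than pathwise.

## Appendix A: Further results and proofs

### A.1 Proof of Proposition 2.6

Let $N_0=e_1e_2^\top$ and $\mathsf D=\operatorname{diag}(v,\chi^2)$. Given $B$, the filter covariance of $(X^2,\vartheta)$ solves
$$dP=(N_0P+PN_0^\top)\,dB+\big(N_0PN_0^\top+\mathsf D-\varepsilon^{-2}Pe_1e_1^\top P\big)dt,\qquad P_0=I_2.$$
With $E=I_2+BN_0$, its positive definite solution is $P=E\bar PE^\top$, where
$$\dot{\bar P}=E^{-1}\mathsf DE^{-\top}-\varepsilon^{-2}\bar PE^\top e_1e_1^\top E\bar P.$$
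Since $Ee_1=e_1$, the entry $q=(P^{-1})_{11}=(\bar P^{-1})_{11}$ satisfies $\dot q\le\varepsilon^{-2}-vq^2$. Hence $q\le(\varepsilon\sqrt v)^{-1}$ at all times. For $\tilde P=P+ve_2e_2^\top$ we can thus define
$$\tilde\chi^2=\chi^2-v^2(\tilde P^{-1})_{11}\ge0,\qquad N=N_0-ve_2e_1^\top\tilde P^{-1}.$$
Starting from $V_0\sim N(0,\tilde P_0)$ and $\hat S_0=0$, solve
$$dV=NV\,dB+\tilde\chi e_2\,dB''-\varepsilon^{-1}Pe_1\,d\bar W,\qquad d\bar W=dW+\varepsilon^{-1}V^1dt,$$
$$d\hat S=N_0\hat S\,dB+\varepsilon^{-1}Pe_1\,d\bar W.$$
Using $N_0e_1=0$ we find $\tilde Pe_1=Pe_1$ and
$$N\tilde P+\tilde PN^\top=N_0P+PN_0^\top,\qquad N\tilde PN^\top+\tilde\chi^2e_2e_2^\top=N_0PN_0^\top+\mathsf D.$$
By Lemma 2.2, the covariance of $(V,\int u\,d\bar W)$ given $B$ is $\operatorname{diag}(\tilde P,\int u^2)$. So $\bar W$ is a Brownian motion independent of $B$.

Set $(\tilde X^2,\tilde\vartheta)=\hat S+V$. Then $d\tilde X^2=\tilde\vartheta\,dB$ and
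$$d\tilde\vartheta=-ve_1^\top\tilde P^{-1}V\,dB+\tilde\chi\,dB''.$$
The first coefficient is conditionally $N(0,\chi^2-\tilde\chi^2)$, which gives the moment claims. Finally, $d\tilde Y^2=\hat S^1dt+\varepsilon\,d\bar W$. The original model has the same representation, by the same argument with $N_0$, $P$ and $\mathsf D^{1/2}d(B',B'')^\top$ in place of $N$, $\tilde P$ and $\tilde\chi e_2dB''$. ∎

### A.2 The test for exogenous noise

We prove the remaining parts of Theorems 3.3 and 4.1. Put $\nu=h^{1/4}$, so that $\varepsilon/\delta\sim\nu$, $h\nu\sim\delta$ and $J\nu\le2$.

*Step 1: localisation.* By Kolmogorov's chaining argument, the oscillation of $\sigma$ over an interval of length $\Delta$ is $\mathcal O(\Delta^{1/2})$. Choose $\bar L$ with $\mathbb P(\sup_t\|\sigma_t\|\ge\bar L)\le\alpha/4$.

W.h.p., all $\|\mathbf E_{t_k}\|$ and all oscillations over intervals of length $(2m+3)h$ are below $h^{2/5}$, and all $\mathrm{sv}_d(\boldsymbol\zeta_{t_k})$ exceed $h^{1/20}$. On this event, (3.2) shows that the second rejection condition fails under the null hypothesis and holds if $\sup_t\mu_t\ge\nu^2$.

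It therefore suffices to analyse $\sum_kT_k$ under the sure bounds
$$\|\sigma_t\|\le\bar L,\qquad\mu_t\le\nu^2,\qquad\|\sigma_t-\sigma_s\|\le\nu\quad\text{for }|t-s|\le h.\tag{A.1}$$
To see this, stop $\sigma$ when one of the bounds is reached. If that happens at time zero, use a constant matrix of rank $r$ instead. Stopping preserves exogeneity, the gap, the null hypothesis and $\sigma_t-\sigma_s=\mathcal O(|t-s|^{1/2})$. Outside an event of probability $\alpha/4+o(1)$, it changes the model only where the test rejects correctly anyway.

*Step 2: stability.* Fix a block and write $\hat\Pi=\hat\Pi_{t_k}$. Let $O_j^\circ$ be the noise-free recursion, with $O_0^\circ=\hat\Pi$ and
$$O_{j+1}^\circ=O_j^\circ(I_d-\gamma S_j^\circ S_j^{\circ\top}),\qquad S_j^\circ=\sqrt{\tfrac3{2\delta}}\int\psi_j\,dX.$$
By Lemma 3.2, for $s\in\{t_k-2mh,\,t_k\}$,
$$\|\hat\Pi\sigma_s\|\le(\mu_{t_k}^{1/2}+h^{1/2})\,\xi,\qquad\|\xi\|_{64}\le C.\tag{A.2}$$

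Suppose the nonzero singular values of a matrix $\varsigma$ lie in $[\underline\lambda^{1/2},\bar L]$, and let $\zeta\sim N(0,I_d)$. For a unit vector $x$ in the range of $\varsigma$, expansion in $\gamma$ gives
$$\mathbb E|x-\gamma\varsigma\zeta\zeta^\top\varsigma^\top x|^{64}\le1-64\gamma\underline\lambda+C\gamma^2\le(1-c)^{64},\tag{A.3}$$
once $\gamma$ is fixed small enough.

Let $\Theta$ project onto the top $r$ eigenvectors of $\Sigma_{t_k}$. By (A.1), $S_j=\Theta\sigma_{t_k}\zeta_j+\Delta_j$ with $\mathbb E_{s_j}|\Delta_j|^p\le C_p\nu^p$. Let $x_j$ be a fixed row of $O_j$, written as a column. Denote by $a_j$ and $b_j$ the $L^{64}$-norms, conditional on $\mathcal F_{t_k}$, of $\Theta x_j$ and $(I_d-\Theta)(x_j-x_0)$. As long as the conditional norm of $x_j$ is at most 3, (A.3) yields
$$a_{j+1}\le(1-c)a_j+C\nu,\qquad b_{j+1}\le b_j+C\nu a_j+C\nu^2.$$
Since $a_0\le1$ and $J\nu\le2$, it follows that $a_j\le a_0+C\nu$ and $b_j\le C\nu$. The conditional norm of $x_j$ is then at most $2+C\nu$, which closes the induction.

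The same argument applies to $O_j^\circ$. With $a_0\le\underline\lambda^{-1/2}\|\hat\Pi\sigma_{t_k}\|$ and (A.2) we obtain
$$\|O_j-\hat\Pi\|_{64}+\|O_j^\circ-\hat\Pi\|_{64}\le C\nu.\tag{A.4}$$
Consequently $\|O_j\tilde D_j\|_{60}\le C\nu\delta^{1/2}$. These terms are martingale differences, so their sum has $L^{60}$-norm at most $C\nu h^{1/2}$. By (A.2) and $\varepsilon h^{-1/2}=h$, also $|R_k|\le(\mu_{t_k}^{1/2}+h^{1/2})h^{1/2}\xi'$ with $\|\xi'\|_{60}\le C$. Hence
$$T_k^2\le\delta^2(\mu_{t_k}+h)\,\xi_k,\qquad\|\xi_k\|_{15}\le C.\tag{A.5}$$

*Step 3: an identity for the mean.* The martingale property and $\langle X,W\rangle=0$ give
$$\mathbb E_{s_j}[\tilde D_jR_k^\top]=\mathbb E_{s_j}\Big[\int\psi_j^2\Sigma\,ds\Big]\hat\Pi=\tfrac{2\delta}3\,\mathbb E_{s_j}[S_j^\circ S_j^{\circ\top}]\,\hat\Pi.$$
Given $\mathcal G_1\vee\mathcal F_{t_k}$, the noise terms in $S_0,\dots,S_{J-1}$ are independent. Therefore $\mathbb E[O_j\,|\,\mathcal G_1\vee\mathcal F_{t_k}]=O_j^\circ$. This is the only use of exogeneity. The sum over $j$ now telescopes:
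$$\begin{aligned}\mathbb E_{t_k}[T_k]&=\frac{2\delta}{3\gamma}\,\mathbb E_{t_k}\operatorname{tr}\big((O_0^\circ-O_J^\circ)\hat\Pi\big)\\&=\frac\delta{3\gamma}\,\mathbb E_{t_k}\Big[\|O_0^\circ\|_{HS}^2-\|O_J^\circ\|_{HS}^2+\|O_J^\circ-O_0^\circ\|_{HS}^2\Big]\\&=\frac\delta{3\gamma}\,\mathbb E_{t_k}\Big[\sum_{j<J}(2\gamma-\gamma^2|S_j^\circ|^2)\,|O_j^\circ S_j^\circ|^2+\|O_J^\circ-O_0^\circ\|_{HS}^2\Big].\end{aligned}\tag{A.6}$$

*Step 4: the null hypothesis.* Let $\Theta_j$ project onto the range of $\Sigma_{s_j}$, and let $x_j$ be a row of $O_j^\circ$. The gap gives $\Theta_{j+1}-\Theta_j=\mathcal O(\delta^{1/2})$ and $\Theta_J-\Theta_0=\mathcal O(h^{1/2})$. Also $S_j^\circ=\sigma_{s_j}\zeta_j+\mathcal O(\delta^{1/2})$. By (A.3) and (A.4),
$$\|\Theta_{j+1}x_{j+1}\|_8\le(1-c)\|\Theta_jx_j\|_8+C\delta^{1/2}.$$
By (A.2) the initial value is at most $Ch^{1/2}$. Hence
$$\|\Theta_jx_j\|_8+\|S_j^{\circ\top}x_j\|_4\le C\big((1-c)^jh^{1/2}+\delta^{1/2}\big).$$
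This gives $\sum_j\mathbb E|O_j^\circ S_j^\circ|^2\le Ch$ and $\|\Theta_0(x_J-x_0)\|_2\le Ch^{1/2}$. Since $(I_d-\Theta_0)S_j^\circ=\mathcal O(h^{1/2})$, we also have
$$\|(I_d-\Theta_0)(x_J-x_0)\|_2\le Ch^{1/2}(h^{1/2}+J\delta^{1/2})\le Ch^{1/2}.$$

By (A.6), the positive part of $\mathbb E_{t_k}[T_k]$ has mean at most $Ch\delta$. The variables $T_k-\mathbb E_{t_k}[T_k]$ are martingale differences along even $k$ and along odd $k$. By (A.5), their sum has variance at most $C\delta^2$. So $\sum_kT_k\le O_P(\delta)$, which proves Theorem 3.3.

*Step 5: the alternative.* Insert $S_j^\circ=\sigma_{s_j}\zeta_j+\mathcal O(\delta^{1/2})$ and use $\mathbb E_{s_j}|S_j^\circ|^4\le C$. For small $\gamma$,
$$\mathbb E_{s_j}\big[(2\gamma-\gamma^2|S_j^\circ|^2)|O_j^\circ S_j^\circ|^2\big]\ge\tfrac\gamma2\|O_j^\circ\sigma_{s_j}\|_{HS}^2-\varrho_j,\qquad\mathbb E|\varrho_j|\le C\delta.$$
If $\|O_j^\circ-\hat\Pi\|\le1/2$, then
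$$\|O_j^\circ\sigma_{s_j}\|\ge\mathrm{sv}_{d-r}(O_j^\circ)\,\mathrm{sv}_{r+1}(\sigma_{s_j})\ge\tfrac12\mu_{s_j}^{1/2}.$$
Set $U_k=\frac\delta{24}\sum_j\mu_{s_j}\mathbf 1(\|O_j^\circ-\hat\Pi\|\le1/2)$. Then (A.6) implies
$$\sum_k\mathbb E_{t_k}[T_k-U_k]\ge-O_P(\delta).$$
By (A.4), all indicators equal one w.h.p. By (3.4), which also covers the $O(1)$ omitted boundary blocks, $\sum_kU_k\ge c\Lambda-O_P(\delta)$.

By (A.1) and (3.4), $U_k^2$ obeys a bound of the form (A.5). The martingales formed from the centred $U_k-T_k$, along even and odd $k$, thus have predictable variation at most $\delta^2\sum_k(\mu_{t_k}+h)\xi_k''$, where $\|\xi_k''\|_{15}\le C$. By (3.4),
$$\delta\sum_k(\mu_{t_k}+h)\xi_k''\le\frac{2\delta}h\Lambda\max_k\xi_k''+O_P(\delta)=o_P(1)\Lambda+O_P(\delta).$$
Dubins and Savage (1965) show that a square-integrable martingale $\mathsf N$ with $\mathsf N_0=0$ satisfies
$$\mathbb P(\exists k:\mathsf N_k\ge a+b\langle\mathsf N\rangle_k)\le(1+ab)^{-1}.$$
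Apply this with $b=1/\delta$ and $a$ a large multiple of $\delta$. It follows that
$$\sum_kT_k\ge(c-o_P(1))\Lambda-O_P(\delta),$$
which proves Theorem 4.1(b). ∎

### A.3 The leverage statistic

Write $U=\tilde{\mathcal O}(a)$ if, for a fixed exponent $c$ and every $p$, we have $\|U\|_p\le C_pM^ca$ for large $n$. Note that $\sqrt{h\delta}\sim h^{9/8}$. Fix $t$, write $\hat\Pi=\hat\Pi_{t-w}$, and put $Z_t=\hat\Pi X_t-\hat X_t$.

In both Theorem 3.5 and Theorem 4.3 we have $\mu\le Ch$. Lemma 3.2 therefore gives $A=\tilde{\mathcal O}(1)$ and $\hat\Pi\sigma_s=\tilde{\mathcal O}(h^{1/2})$ for $s\in[t-3w,t+6\delta]$. With $K_j(x)=\int_x^wk_j$,
$$\hat u_j^\top Z_t=\int_{t-w}^tK_j(t-s)\,\hat u_j^\top dX_s-\varepsilon\int_{t-w}^tk_j(t-s)\,\hat u_j^\top dW_s.\tag{A.7}$$
Hence $Z_t=\tilde{\mathcal O}(h)$. By (3.1), and because a Lipschitz function acts on symmetric matrices as a Lipschitz map in $\|\cdot\|_{HS}$, we have $G=f(\Sigma_t)+\mathcal O(h^{1/8})$. Moreover $\|G\|\le1/\underline\lambda$.

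**A.1 Lemma.** *Let $\Sigma^\perp=\Sigma-\Sigma f(\Sigma)\Sigma$ and $\bar{\mathcal L}_t=\delta^{-1}\int\psi_{t,\delta}(s)\mathcal L_s[f(\Sigma_s)]\,ds$. Then*
$$\int T_t\,dt=\int\big(\operatorname{tr}(A_t\Sigma_t^\perp)-(A_tZ_t)^\top\bar{\mathcal L}_t\big)\,dt+O_P(h^{11/10}),$$
$$\int Q_t\,dt=\int|A_tZ_t|^2dt+O_P(h^{11/5}).$$

*Proof.* Shift time so that $t=0$, and put $\xi_s=X_s-\hat X_0$. On $[0,6\delta]$,
$$A\xi_s=AZ_0+\tilde{\mathcal O}(\sqrt{h\delta}),\qquad\operatorname{tr}(A\Sigma_s)=\operatorname{tr}(A\Sigma_0)+\tilde{\mathcal O}(\sqrt{h\delta}).$$
For a continuous Itô process $F$ with drift $F'$, and for $s\ge u+2\delta$, Itô's product rule gives
$$\mathbb E_u[F_sD_{u,\delta}]=\mathbb E_u\Big[\int\psi_{u,\delta}\,d\langle F,X\rangle-\varepsilon\int\psi_{u,\delta}'\,d\langle F,W\rangle+D_{u,\delta}\int_u^sF'\Big].\tag{A.8}$$
Taking $F=A\xi$ shows that the first term of $T_0$ has conditional mean $\operatorname{tr}(A\Sigma_0)+\tilde{\mathcal O}(\sqrt{h\delta})$.

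For the second term, $\langle X,W\rangle=0$ yields
$$\mathbb E_{4\delta}[\bar Y_4^\top A\bar Y_5]=\delta^{-1}\int_{4\delta}^{5\delta}\mathbb E_{4\delta}[\xi_s^\top A\xi_s]\,ds.$$
Apply (A.8) to $\xi^\top A\xi$, which has drift $\operatorname{tr}(A\Sigma)$ and no covariation with $W$. The constant $\operatorname{tr}(A\Sigma_0)$ contributes nothing. With $F=\Sigma A\xi$ we get
$$\mathbb E_{2\delta}[D_2\,\bar Y_4^\top A\bar Y_5]=2\,\mathbb E_{2\delta}\int\psi_{2\delta,\delta}F\,ds+\tilde{\mathcal O}(\delta^2h^{1/2}).$$
The drift of $\Sigma$ is $\mathcal O(h^{-1/2})$, while $A\xi=\tilde{\mathcal O}(h)$ and $A\sigma=\tilde{\mathcal O}(h^{1/2})$. So $F$ has drift $\tilde{\mathcal O}(h^{1/2})$, and $\langle F,W\rangle$ has density $\tilde{\mathcal O}(h)$. The last display therefore equals $2\delta F_{2\delta}+\tilde{\mathcal O}(\delta^2h^{1/2})$.

Multiply by $D_0^\top G/(2\delta^2)$ and apply (A.8) to $F$. The second term of $T_0$, without its minus sign, has conditional mean
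$$\delta^{-1}\mathbb E_0\int\psi_{0,\delta}\big(\operatorname{tr}(G\Sigma A\Sigma)+(A\xi)^\top\mathcal L[G]\big)\,ds+\tilde{\mathcal O}\big(\sqrt{h\delta}+\varepsilon h/\delta\big).$$
Freeze $\Sigma$ in the trace and freeze $A\xi$, both at time zero, and replace $G$ by $f(\Sigma)$. Each step costs $\tilde{\mathcal O}(h^{9/8})$. Thus
$$\mathbb E_0[T_0]=\operatorname{tr}(A\Sigma_0^\perp)-(AZ_0)^\top\mathbb E_0[\bar{\mathcal L}_0]+\tilde{\mathcal O}(h^{9/8}).$$
In the same way,
$$\mathbb E_0[Q_0]=\delta^{-1}\int_0^\delta\mathbb E_0|A\xi_s|^2ds=|AZ_0|^2+\tilde{\mathcal O}(h\delta).$$

It remains to remove the conditional expectations. If $U_t$ is $\mathcal F_{t+6\delta}$-measurable, orthogonality at distances above $6\delta$ gives
$$\Big\|\int(U_t-\mathbb E_tU_t)\,dt\Big\|_2\le C\delta^{1/2}\sup_t\|U_t\|_2.$$
Since $\hat\Pi\bar Y_i=\tilde{\mathcal O}(\varepsilon\delta^{-1/2})=\tilde{\mathcal O}(h^{7/8})$, we have $T_t=\tilde{\mathcal O}(h^{1/2})$ and $Q_t=\tilde{\mathcal O}(h^{7/4})$. Apply the last display to $T_t$, $Q_t$ and $(A_tZ_t)^\top\bar{\mathcal L}_t$. ∎

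*Proof of Theorem 3.5.* On $\Omega_{\underline\lambda}$ we have $f(\Sigma)=\Sigma^+$, $\Sigma^\perp=0$ and $\|\hat\Pi(I_d-\Pi_s)\|\le\underline\lambda^{-1/2}\|\hat\Pi\sigma_s\|$. Replacing $\mathcal L_s[\Sigma_s^+]$ by $H_s$ in Lemma A.1 therefore costs $\tilde{\mathcal O}(h^{3/2})$. The Cauchy–Schwarz and Jensen inequalities give
$$\int T_t\,dt\le\ell(X)\Big(\int|A_tZ_t|^2dt\Big)^{1/2}+O_P(h^{11/10}).$$
W.h.p., the denominator of $\hat\ell_n$ is at least $(\int|A_tZ_t|^2dt)^{1/2}\vee hM^{-1/2}$. So $\hat\ell_n\le\ell(X)+O_P(h^{1/10}M^{1/2})$. ∎

*Proof of Theorem 4.3.* Here $\mathcal L=0$ and $\Sigma^\perp=h\rho^2+O(h^3)$. Let $\mathcal C=\Sigma_t+3hI_d$. For $|s-t|\le3w$,
$$|(\sigma_s-\sigma_t)x|\le Cw|x|\le CMh^{1/2}(x^\top\mathcal Cx)^{1/2}.$$
Hence $\Sigma_s+3hI_d$ lies between $(1\pm CMh^{1/2})\mathcal C$, and so do the covariances of the independent Gaussian columns of $\mathbf S_{t-w}$.

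It follows that $M^{-1}\mathbf S_{t-w}\mathbf S_{t-w}^\top$ lies between $(1\pm M^{-1/4})\mathcal C$, outside an event of probability $O(M^{-p})$ for every $p$. By the $\tilde{\mathcal O}$-bounds, this event is negligible in all expectations below. Off this event, with $\rho_j^2=\lambda_j(\Sigma_t)/h$ and $j>r$,
$$\hat\rho_j^2=\rho_j^2+o(1),\qquad\hat u_j^\top\Sigma_s\hat u_j=h(\rho_j^2+o(1)),$$
uniformly in $t$ and $s$.

In particular $|\rho\hat u_j|^2\le\rho_j^2+o(1)$, and $\hat\Pi$ converges to the projection onto the kernel of $\sigma^0(t)$. The latter gives $\sum_{j>r}|\rho\hat u_j|^2=\sum_{j>r}\rho_j^2+o(1)$, so $|\rho\hat u_j|^2=\rho_j^2+o(1)$ for each $j>r$. Therefore $\operatorname{tr}(A\Sigma_t^\perp)=h(\operatorname{tr}\rho^3+o(1))$, and
$$\int T_t\,dt=h(\ell_*^2+o_P(1)).$$

Next, $K_j(x)\le e^{-\hat\rho_jx/h}$. Since $\hat\rho_jw/h\ge M^{1/2}$, also $\int k_j^2=(1+o(1))\hat\rho_j/(2h)$. By (A.7) and $\varepsilon^2=h^3$,
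$$\mathbb E_{t-w}|AZ_t|^2\le\sum_{j>r}\hat\rho_j^2\Big(\frac{h^2(\rho_j^2+o(1))}{2\hat\rho_j}+\frac{h^2\hat\rho_j(1+o(1))}2\Big)=h^2(\operatorname{tr}\rho^3+o(1)).$$
The variables $A_tZ_t$ are independent at distances above $3w$. Chebyshev's inequality and Lemma A.1 give $\int Q_t\,dt\le h^2(\ell_*^2+o_P(1))$, and the claim follows. ∎

### A.4 Proof of the lower bound for exogenous noise

We prove Theorem 5.1(b) for $d=2$, $r=1$. Let $v=a\delta$ with a small constant $a$. Let $(z,y)$ solve (2.3) with $\omega^2=1/\delta$, driven by a *hidden* Brownian motion $W'$ in place of $W$. This is Example 2.4 at the noise level $\delta\sqrt v$, with $P=v\delta$. Set
$$U=\sqrt P\,z_0+\sqrt v\,B',\qquad\tilde U=\sqrt P\,z_0+\sqrt v\int y\,dB.$$
Let $\vartheta=\chi B''$ and $\xi\sim N(0,1)$ be independent of everything else. Both models have first coordinate $\underline\lambda^{1/2}B$. Their second coordinates are
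$$\xi+\int\vartheta\,dB+\tilde U\qquad\text{and}\qquad\xi+\int\vartheta\,dB+U.$$
By (2.4), the first model belongs to $\mathcal H_0^{ex}$ if $a$ and $\chi$ are small.

Reveal $B$ to the statistician. Given $B$, the second observed coordinate is centred Gaussian, with covariance operator $\mathcal Q+\tilde{\mathcal K}$ or $\mathcal Q+\mathcal K$ on $L^2[0,1]$. Here $\tilde{\mathcal K}$ and $\mathcal K$ are the conditional covariances of $\tilde U$ and $U$, and
$$\mathcal Q=\varepsilon^2\mathrm{Id}+\mathcal T\mathcal T^*+1\otimes1,\qquad\mathcal Tk(t)=\chi\int_0^t(B_t-B_u)k(u)\,du.$$

Devroye, Mehrabian and Reddad (2018, Theorem 1.1) prove
$$\mathrm{TV}\big(N(0,\mathcal C_0),N(0,\mathcal C_1)\big)\le\tfrac32\|\mathcal C_1^{-1/2}(\mathcal C_0-\mathcal C_1)\mathcal C_1^{-1/2}\|_{HS}.$$
The bound extends to our setting by finite-dimensional projection. Let $\Delta(s,t)=(\tilde{\mathcal K}-\mathcal K)(s,t)\mathbf 1(t>s)$. Since $\mathcal Q+\mathcal K\ge\mathcal Q\ge\varepsilon^2\mathrm{Id}$, the total variation distance between the two models satisfies
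$$\mathrm{TV}^2\le9\varepsilon^{-2}\int_0^1\mathbb E\|\mathcal Q^{-1/2}\Delta(s,\cdot)\|_{L^2}^2\,ds.\tag{A.9}$$

*The covariance difference.* By Theorem 2.3, $\tilde U=\sqrt P\,z+\sqrt v\,\bar W'$. Given $B$, it follows that $\tilde U_s$ has variance $P+vs=\mathcal K(s,s)$ and covariance $(\sqrt P,0)$ with $(z_s,y_s)$. Let $\Phi(u,s)$ be the fundamental solution of (2.3). Then $\mathbb E[\tilde U_sy_u\,|\,B]=\sqrt P\,\Phi_{21}(u,s)$ for $u\ge s$. Hence, for $t>s$,
$$\Delta(s,t)=\sqrt{vP}\int_s^t\Phi_{21}(u,s)\,dB_u=p(s)-q(s,t),$$
where $p(s)$ and $q(s,t)$ denote the same integral over $[s,1]$ and $[t,1]$.

The moments $m_i=\mathbb E[\Phi_{i1}^2]$ solve $\delta\dot m_1=m_2-2m_1$ and $\delta\dot m_2=m_1-m_2$. The largest eigenvalue of this symmetric system is $(\sqrt5-3)/2<-1/3$, so $m_2\le e^{-(u-s)/(3\delta)}$. Thus
$$\mathbb E[p(s)^2]\le3v^2\delta^2,\qquad\int_s^1\mathbb E[q(s,t)^2]\,dt\le9v^2\delta^3.\tag{A.10}$$
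Moreover, $p(s)$ is independent of $(B_u)_{u\le s}$.

*The cost of a step.* We claim that $\|\mathcal Q^{-1/2}\mathbf 1_{(s,1]}\|_{L^2}^2$ is bounded by a function of $(B_u)_{u\le s}$ with mean at most $Ch^{-2}$. We use
$$\|\mathcal Q^{-1/2}1\|_{L^2}\le1,\qquad\|\mathcal Q^{-1/2}\mathcal T\|\le1,\qquad\|\mathcal Q^{-1/2}\|\le\varepsilon^{-1}.$$
For $s\le h$, write $\mathbf 1_{(s,1]}=1-\mathbf 1_{[0,s]}$ and note that $h/\varepsilon^2=h^{-2}$.

For $s>h$, let $\varphi_1,\dots,\varphi_5$ be the first five normalised sine functions on $[s-h,s]$, extended by zero. Put $\zeta_l=\int\varphi_l\,dB$ and $k=\chi^{-1}|\zeta|^{-2}\sum_l\zeta_l\varphi_l'$. Then
$$\mathcal Tk(t)=|\zeta|^{-2}\sum_l\zeta_l\int_0^t\varphi_l\,dB.$$
This function vanishes before $s-h$ and equals one after $s$. Since $\mathbb E|\zeta|^{-4}<\infty$, we have $\mathbb E\|k\|_{L^2}^2\le Ch^{-2}$ and $\mathbb E\|\mathcal Tk-\mathbf 1_{(s,1]}\|_{L^2}^2\le Ch$. The claim follows.

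*Conclusion.* Combining the claim with (A.9) and (A.10) gives
$$\mathrm{TV}^2\le C\varepsilon^{-2}\big(v^2\delta^2h^{-2}+\varepsilon^{-2}v^2\delta^3\big)=Ca^2\big(\delta^4h^{-5}+\delta^5h^{-6}\big)\le Ca^2.$$
Choose $a$ so that $\mathrm{TV}\le\alpha/2$. In the second model, stop $\vartheta$ when $|\vartheta|$ reaches a level $K$, chosen so that this happens with probability at most $\alpha/2$. The stopped model satisfies $\mu_t\ge\underline\lambda v/(\underline\lambda+K^2+v)$ for all $t$. It therefore lies in $\mathcal H_1^{ex}(cn^{-5/12})$, and its observation law is within total variation distance $\alpha$ of the null model. ∎

### A.5 Proof of Theorem 5.2

Let $\Theta(t)$ project onto the range of $\sigma^0(t)$. Put $\bar\rho=\rho+\iota\Theta$, with $\iota>0$ so small that
$$\int_0^1\operatorname{tr}\bar\rho^3\,dt=\ell_*^2+r\iota^3<\ell_0^2.$$
Then $\bar\rho\ge cI_d$. Set $\tau=h^{1/2}\bar\rho$. Using a $C^1$ orthonormal frame of the range of $\sigma^0$, choose $\sigma'\in\mathbb R^{d\times r}$ with $\sigma'\sigma'^\top=(\sigma^0)^2-h\iota^2\Theta$ and with derivative bounded uniformly in $n$. Then $\Sigma=\sigma'\sigma'^\top+\tau\tau^\top$.

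Apply Theorem 2.3 with $P_0=h^2\bar\rho(0)$, and add an independent $N(0,I_d-P_0)$ vector to the initial value of both models. The observation laws agree.

The matrix $p=P/h^2$ solves $h\dot p=\bar\rho^2-p^2$. For $e=p-\bar\rho$ we have $p^2-\bar\rho^2=pe+e\bar\rho$, so
$$\frac h2\frac d{dt}\|e\|_{HS}^2\le-c\|e\|_{HS}^2+Ch\|e\|_{HS}.$$
Hence $p=\bar\rho+O(h)$. With $z=P^{-1/2}Z$, the replicating volatility is $\tilde\sigma=\sigma'+h^{1/2}\bar\rho y\,e_1^\top$, where
$$dy=-h^{-1/2}\bar\rho p^{-1/2}z\,dB^1-(2h)^{-1}\bar\rho p^{-1}\bar\rho y\,dt.$$
Both $z_t$ and $y_t$ are standard normal. As in (2.4), the model therefore belongs to $\mathcal S_n(L)$ for some $L$. Chaining on blocks of length $h$ gives $h^{1/2}\sup_t|y_t|\to0$ in probability, so $\mathbb P(\Omega_{\underline\lambda})\to1$.

On this event $|H|\le|\bar\rho^2p^{-1/2}z|$. Given $B$, the Gaussian quadratic form $\int_0^1|\bar\rho^2p^{-1/2}z|^2dt$ has mean $\int_0^1\operatorname{tr}\bar\rho^3dt+O(h)$. Its conditional variance is at most
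$$C\iint_{s<t}\|\mathbb E[z_tz_s^\top|B]\|_{HS}^2\,ds\,dt.$$
For $t>s$, the derivative of $\mathbb E[\bar W_tz_s^\top|B]$ in $t$ is $\varepsilon^{-1}\mathbb E[Z_tz_s^\top|B]$. As $\bar W$ is conditionally a Brownian motion, Bessel's inequality gives
$$\int_s^1\|\mathbb E[Z_tz_s^\top|B]\|_{HS}^2\,dt\le d\,\varepsilon^2.$$
Since $P\ge ch^2I_d$, the variance is $O(\varepsilon^2/h^2)=O(h)$. Thus $\ell(\tilde X)\le\ell_0$ with probability tending to one. ∎

## References

Barndorff-Nielsen, O. E., Hansen, P. R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. *Econometrica* 76.

Brunick, G. and Shreve, S. (2013). Mimicking an Itô process by a solution of a stochastic differential equation. *Ann. Appl. Probab.* 23.

Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.

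Dubins, L. E. and Savage, L. J. (1965). A Tchebycheff-like inequality for stochastic processes. *Proc. Natl. Acad. Sci. USA* 53.

Engle, R. F. (1982). Autoregressive conditional heteroscedasticity with estimates of the variance of United Kingdom inflation. *Econometrica* 50.

Fissler, T. and Podolskij, M. (2017). Testing the maximal rank of the volatility process for continuous diffusions observed with noise. *Bernoulli* 23.

Guyon, J. and Lekeufack, J. (2023). Volatility is (mostly) path-dependent. *Quant. Finance* 23.

Gyöngy, I. (1986). Mimicking the one-dimensional marginal distributions of processes having an Itô differential. *Probab. Theory Related Fields* 71.

Jacod, J., Lejay, A. and Talay, D. (2008). Estimation of the Brownian dimension of a continuous Itô process. *Bernoulli* 14.

Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. *Stochastic Process. Appl.* 119.

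Jacod, J. and Podolskij, M. (2013). A test for the rank of the volatility process: the random perturbation approach. *Ann. Statist.* 41.

Liptser, R. S. and Shiryaev, A. N. (2001). *Statistics of Random Processes I, II*, 2nd ed. Springer.

Oja, E. (1982). A simplified neuron model as a principal component analyzer. *J. Math. Biol.* 15.

Oleszkiewicz, K. (2008). On fake Brownian motions. *Statist. Probab. Lett.* 78.

Reiß, M. and Winkelmann, L. (2023). Inference on the maximal rank of time-varying covariance matrices using high-frequency data. *Ann. Statist.* 51.

Reiß, M. and Winkelmann, L. (2026). Rank tests for time-varying covariance matrices observed under noise. arXiv:2601.08353.

Steck, J. (2026). Testing the rank of the spot covariance matrix of a multidimensional Itô semi-martingale. arXiv:2607.15945.

Wang, L., Brown, L. D., Cai, T. T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. *Ann. Statist.* 36.
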